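\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title{\textbf{A Short Proof of Sanders' Theorem on the\\
Reeh-Schlieder Property in Curved Spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\map}[3]{\ensuremath{#1\!:\!#2\!\rightarrow\!#3}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Sanders showed that in a locally covariant quantum field theory a
Reeh-Schlieder state on one spacetime yields states with a partial
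Reeh-Schlieder property on all spacetimes with the same Cauchy surfaces.
We give a short proof of his theorem, including its assertion about
non-compact Cauchy surfaces. The two metrics are joined by a plain convex
combination inside a thin lens-shaped region. A single elementary lemma
about lenses then provides both the interpolating spacetime and the
localisation of the algebras.
\end{abstract}

\section{Introduction}

The Minkowski vacuum of a Wightman field is a cyclic vector for the
operators localised in any non-empty open region \cite{Reeh+}. Sanders
\cite{Sanders} proved that part of this Reeh-Schlieder property survives
a change of the metric, in every locally covariant theory that obeys the
time-slice axiom. From a Reeh-Schlieder state on a spacetime $M_1$ he
obtains a state on a second spacetime $M_2$ which has the property for a
prescribed region. If the Cauchy surfaces are non-compact, the same state
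also has it for some region in the causal complement of each bounded
region. In this paper we give a simpler proof of both statements.

The earlier proofs use the deformation method of Fulling, Narcowich and
Wald \cite{Fulling+}, which Verch \cite{Verch} brought into the locally
covariant setting. They have two geometric stages. First the light cones
are narrowed in a transition region, so as to obtain a globally hyperbolic
spacetime that interpolates between $M_1$ and $M_2$. Then the Cauchy
developments of a number of nested sets are followed across that region.
The simplest version known to us is due to Fewster (\cite{Fewster} theorem
3.11, see also \cite{Fewster+2}). It takes the first stage from
\cite{Fewster+1} proposition 2.4. For the second it introduces ordered
``regular Cauchy pairs'', with three lemmas on moving such pairs between
spacetimes and between nearby Cauchy surfaces.

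We replace both stages by one lemma. The time-slice axiom allows the
interpolating spacetime to be as thin as we like, so we take it to be a
lens $\{0<t<u(x)\}$, whose height $u$ has a small slope and vanishes at
spatial infinity. A causal curve cannot escape to infinity inside such a
lens. The light cones therefore need no adjustment, and a convex
combination of the two metrics will do. (On the whole manifold a convex
combination can fail to be globally hyperbolic, \cite{Sanchez} theorem
6.7.) The regions that carry the Reeh-Schlieder property from one side to
the other are smaller lenses, to which the same lemma applies. No Cauchy
development occurs in the argument.

Several ingredients are borrowed. The chain of embeddings and the final
step with the GNS-representation are as in \cite{Verch,Sanders}. Bounding
the speed of light by a fixed Riemannian metric is a standard device, used
for deformations in \cite{Muller,Fewster}. Convex combinations of metrics
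with nested light cones are studied in \cite{Moretti+}, and lens-shaped
domains are a classical tool in energy estimates for hyperbolic equations.

Section \ref{LCQFTsection} fixes the framework and lists the standard
facts that we use. The proof consists of section \ref{deformationsection}
and theorem \ref{RSdeformation}. The rest of section \ref{RSsection}
recovers Sanders' results on separating vectors and on full Reeh-Schlieder
states. Section \ref{freefieldsection} recalls the example of the free
field and section \ref{conclusions} concludes.

\section{Locally covariant quantum field theory}\label{LCQFTsection}

We use the framework of \cite{Brunetti+} in the form given in
\cite{Sanders}. A \emph{spacetime} is a connected, oriented, time-oriented,
globally hyperbolic Lorentzian manifold of dimension four. A subset is
\emph{causally convex} iff it contains every causal curve between two of
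its points, and it is a \emph{cc-region} iff it is also non-empty, open
and connected. A cc-region is a spacetime in its own right, and we call it
\emph{bounded} iff it is relatively compact. We write
$J(O):=J^+(O)\cup J^-(O)$ and $O^{\perp}:=M\setminus\overline{J(O)}$. A
\emph{Cauchy surface} is a set which every inextendible timelike curve
meets exactly once.

\begin{definition}
A \emph{morphism} $\map{\Psi}{M}{N}$ of spacetimes is an isometric
embedding that preserves both orientations and has causally convex image.
It is a \emph{Cauchy morphism} iff its image contains a Cauchy surface of
$N$.\footnote{Asking for a smooth spacelike Cauchy surface gives the same
notion, \cite{Fewster+1} proposition 2.2.}

A \emph{locally covariant quantum field theory} $\mathbf{A}$ assigns, in a
functorial way, a unital $C^*$-algebra $\A_M$ to each spacetime and an
injective unital $^*$-homomorphism $\map{\alpha_{\Psi}}{\A_M}{\A_N}$ to
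each morphism. A \emph{state space} $\mathbf{S}$ assigns to each $M$ a
convex set $S_M$ of states on $\A_M$, closed under operations from $\A_M$,
such that $\alpha_{\Psi}^*(S_N)\subset S_M$. The \emph{time-slice axiom}
requires that $\alpha_{\Psi}(\A_M)=\A_N$ and $\alpha_{\Psi}^*(S_N)=S_M$
for all Cauchy morphisms.
\end{definition}
For a cc-region $O\subset M$ we regard $\A_O$ as a subalgebra of $\A_M$.
By functoriality $O\subset O'$ implies $\A_O\subset\A_{O'}$. The
GNS-triple of a state $\omega$ on $\A_M$ is written
$(\pi_{\omega},\Omega_{\omega},\mathcal{H}_{\omega})$ and we put
$\mathcal{R}^{\omega}_O:=\pi_{\omega}(\A_O)''$.

\begin{definition}
A state $\omega$ on $\A_M$ has the \emph{Reeh-Schlieder property} for a
cc-region $O$ iff $\pi_{\omega}(\A_O)\Omega_{\omega}$ is dense in
$\mathcal{H}_{\omega}$. It is a \emph{(full) Reeh-Schlieder state} iff
this holds for every cc-region of $M$.
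\end{definition}

From Lorentzian geometry we quote three facts, each of which concerns a
single metric.
\begin{itemize}
\item[(G1)] Every spacetime is isomorphic to $\R\times C$ with a metric
$\beta\,dt^2-h$, where $\beta>0$ is smooth, $h$ is a $t$-dependent
Riemannian metric on $C$, $t$ increases to the future and each
$\{t\}\times C$ is a Cauchy surface \cite{Bernal+}.
\item[(G2)] A time-oriented Lorentzian manifold with a Cauchy surface is
globally hyperbolic (\cite{ONeill} corollary 14.39).
\item[(G3)] If $K$ is a compact subset of a spacetime and $\Sigma$ is a
Cauchy surface, then $J^{\pm}(K)\cap J^{\mp}(\Sigma)$ is compact
(\cite{Bar+} corollary A.5.4).
\end{itemize}

We say that two spacetimes have \emph{diffeomorphic Cauchy surfaces} iff
their smooth spacelike Cauchy surfaces are diffeomorphic as oriented
manifolds.\footnote{The orientation is tacit in \cite{Sanders} and
explicit in \cite{Fewster+1,Fewster}. It cannot be ignored. Take a closed
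oriented three-manifold $C$ without orientation reversing diffeomorphisms.
Let $\A_M:=\mathbb{C}^2$ if $M$ has the oriented Cauchy surface $C$ and
$\A_M:=\mathbb{C}$ otherwise, with identities or unital inclusions as
morphisms and with all states admitted. By \cite{Fewster+1} propositions
2.2 and 2.3 this is a theory obeying the time-slice axiom, and the two
orientations of $C$ have non-isomorphic algebras.}

\section{Spacetime deformation}\label{deformationsection}

Let $M_1$ and $M_2$ have diffeomorphic Cauchy surfaces. By (G1) we may
assume that
\[
M_i=(\R\times C,g_i),\qquad g_i=\beta_i\,dt^2-h_i,\qquad i=1,2,
\]
with the same connected manifold $C$ and the same orientation. Fix a
Riemannian metric $k$ on $C$ such that $h_i>\beta_ik$ on $[0,1]\times C$
for both $i$. (Over a relatively compact subset of $C$ a small multiple of
any metric will do, and these choices can be glued with a partition of
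unity.) Let $d$ be the distance function of $k$. It need not be complete.

A Lorentzian metric $g=\beta\,dt^2-h$ on an open subset of $\R\times C$,
with $\beta$ and $h$ positive, will be called \emph{slow} iff $h>\beta k$
wherever $0\le t\le 1$. The $g_i$ are slow, and so are their pointwise
convex combinations. We parametrise causal curves as $t\mapsto(t,x(t))$.
For a slow metric $k(\dot{x},\dot{x})<1$ while $0\le t\le1$, so
\begin{equation}\label{speed}
d(x(t),x(t'))<t'-t,\qquad 0\le t<t'\le 1.
\end{equation}

\begin{definition}
A \emph{profile} is a $1$-Lipschitz function $\map{v}{(C,d)}{[0,1]}$ such
that $\{v>0\}$ is non-empty and connected and $\{v\ge\delta\}$ is compact
for every $\delta>0$. For $0\le a<b\le 1$ it defines the \emph{lens}
\[
L_v(a,b):=\left\{(t,x)\ |\ av(x)<t<bv(x)\right\}.
\]
\end{definition}
A lens is open, and it is connected because it is homeomorphic to
$(a,b)\times\{v>0\}$.

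\begin{lemma}\label{lens}
Let $g$ be a slow metric on an open set $N$ containing the lens
$L=L_v(a,b)$, and let $a<c<b$. Then $L$ is causally convex in $(N,g)$ and
$\Sigma:=\{(cv(x),x)\ |\ v(x)>0\}$ is a Cauchy surface of $(L,g)$. If
$v>0$ everywhere, then $\Sigma$ is also a Cauchy surface of $M_1$ and of
$M_2$.
\end{lemma}
\begin{proof*}
Along a causal curve put $f_s(t):=t-sv(x(t))$ for $s\in[0,1]$. By
(\ref{speed}) each $f_s$ is strictly increasing while $0\le t\le 1$. The
curve is in $L$ exactly when $f_a>0>f_b$, and then $0<t<1$. Hence $L$ is
causally convex.

Now let the curve be inextendible in $L$ and fix a parameter value $t_0$.
For $t\ge t_0$ we have $v(x(t))>t\ge t_0>0$, and for $t\le t_0$ we have
$v(x(t))>-f_1(t)\ge-f_1(t_0)>0$. Thus $x(t)$ stays in a compact set
$\{v\ge\delta\}$ with $\delta>0$, and by (\ref{speed}) the curve has two
endpoints in $[0,1]\times\{v\ge\delta\}$. They do not belong to $L$, so by
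monotonicity $f_a=0$ at the past endpoint and $f_b=0$ at the future one.
Therefore $f_c$ increases from $(a-c)v<0$ to $(b-c)v>0$, and the curve
meets $\Sigma$ exactly once.

Finally, an inextendible causal curve in $M_i$ is defined for all
$t\in\R$. If $v>0$ everywhere, then $f_c<0$ for $t\le 0$ and $f_c>0$ for
$t\ge 1$, so again $f_c$ has exactly one zero.
\end{proof*}

We need one large profile and a family of small ones. Let
$\{\rho_n\}_{n\ge 1}$ be a locally finite smooth partition of unity on $C$
with compact supports. Choose $c_n>0$ with
$c_n(1+\sup|d\rho_n|_k)\le 2^{-n-1}$ and set
\begin{equation}\label{height}
u:=\sum_nc_n\rho_n.
\end{equation}
This function is smooth and $\frac12$-Lipschitz, it satisfies
$0<u\le\frac12$ and it is a uniform limit of compactly supported
functions. In particular it is a profile. For $y\in C$ we set
\[
v_y(x):=\max\{0,u(y)-d(x,y)\},\qquad
B_y:=\{x\in C\ |\ d(x,y)<u(y)\}.
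\]
The Lipschitz bound on $u$ gives $v_y\le u$, and the ball $\{v_y>0\}=B_y$
is connected. Hence $v_y$ is a profile too, and by lemma \ref{lens}
\begin{equation}\label{Qy}
Q_y:=L_{v_y}(0,\tfrac13)\ \subset\ (0,u(y))\times B_y
\end{equation}
is a cc-region of $M_2$. Figure \ref{fig1} shows these sets, together with
those of the next proof.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.2]
\fill[gray!30] (-2.4,0)--(0,0.8)--(2.4,0)--cycle;
\begin{scope}
\clip (-2.4,0)--(0,2.4)--(2.4,0)--cycle;
\fill[gray!30] plot[domain=-2:2,samples=40] (\x,{1.6/(1+\x*\x/16)})
 --(2,2.5)--(-2,2.5)--cycle;
\end{scope}
\draw[thick] (-5,0)--(5,0) node[right]{$t=0$};
\draw[thick] plot[domain=-5:5,samples=80] (\x,{2.4/(1+\x*\x/16)});
\draw[dashed] plot[domain=-5:5,samples=80] (\x,{1.6/(1+\x*\x/16)});
\draw[dashed] plot[domain=-5:5,samples=80] (\x,{0.8/(1+\x*\x/16)});
\draw (-2.4,0)--(0,2.4)--(2.4,0);
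\draw (-2.4,0)--(0,0.8)--(2.4,0);
\node[right] at (5,0.94) {$t=u(x)$};
\node[below] at (0,0) {$y$};
\node at (0,0.33) {$Q_y$};
\node at (0,1.2) {$K_y$};
\node at (0,1.87) {$U_y$};
\node at (-3.2,0.22) {$W_2$};
\node at (-3.2,1.21) {$W_1$};
\end{tikzpicture}
\end{center}
\caption{The spacetime $M'$ lies between the thick lines. Its metric is
$g_1$ on $W_1$ and $g_2$ on $W_2$. The large triangle is $K_y$.}
\label{fig1}
\end{figure}

\begin{proposition}\label{isomorphism}
Let $\mathbf{A}$ and $\mathbf{S}$ satisfy the time-slice axiom. For every
$u$ as in (\ref{height}) there is a $^*$-isomorphism
$\map{\alpha}{\A_{M_2}}{\A_{M_1}}$ with $\alpha^*(S_{M_1})=S_{M_2}$, such
that for each $y\in C$ there is a cc-region $U_y\subset M_1$ with
$\A_{U_y}\subset\alpha(\A_{Q_y})$.
\end{proposition}
\begin{proof*}
Take a smooth function $\map{\chi}{\R}{[0,1]}$ which is $0$ on
$(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Let $M'$ be the lens
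$L_u(0,1)$, with the orientations of $\R\times C$ and the slow metric
\[
g':=\chi(t/u)\,g_1+(1-\chi(t/u))\,g_2.
\]
It is a spacetime by lemma \ref{lens} and (G2). We have $g'=g_1$ on
$W_1:=L_u(\frac23,1)$ and $g'=g_2$ on $W_2:=L_u(0,\frac13)$. By the lemma
each $W_i$ is a cc-region of $M_i$ and of $M'$, and it contains a Cauchy
surface of both, namely the graph of $\frac56u$ or $\frac16u$
respectively. Hence the four inclusions
\[
M_1\longleftarrow W_1\longrightarrow M'\longleftarrow W_2
\longrightarrow M_2
\]
are Cauchy morphisms. By the time-slice axiom they yield $^*$-isomorphisms
$\map{j_i}{\A_{M_i}}{\A_{M'}}$ with $j_i^*(S_{M'})=S_{M_i}$, and we set
$\alpha:=j_1^{-1}\circ j_2$. A cc-region $X$ of $M'$ which lies in $W_i$
is also a cc-region of $M_i$, and by functoriality $j_i$ maps
$\A_X\subset\A_{M_i}$ onto $\A_X\subset\A_{M'}$.

Given $y$, consider $K_y:=L_{v_y}(0,1)$. Since $v_y\le u$ we have
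$K_y\subset M'$ and $Q_y\subset K_y\cap W_2$. By the lemma $K_y$ and $Q_y$
are cc-regions of $M'$, and $Q_y$ contains a Cauchy surface of $(K_y,g')$
(take $c=\frac16$). Since $v_y(y)=u(y)$, the open causally convex set
$K_y\cap W_1$ contains the point $(\frac56u(y),y)$. Let $U_y$ be the
connected component of this point, which is a cc-region. In $\A_{M'}$ the
time-slice axiom now gives
\[
\A_{U_y}\subset\A_{K_y}=\A_{Q_y}.
\]
As $U_y\subset W_1$ and $Q_y\subset W_2$, this says that
$j_1(\A_{U_y})\subset j_2(\A_{Q_y})$, which is the desired inclusion.
\end{proof*}

\section{The Reeh-Schlieder property in curved spacetime}\label{RSsection}

We can now prove theorem 4.1 of \cite{Sanders}. There $O_2$ is assumed to
be bounded with $O_2^{\perp}\not=\emptyset$, which we do not need.

\begin{theorem}\label{RSdeformation}
Let $\mathbf{A}$ be a locally covariant quantum field theory with state
space $\mathbf{S}$, satisfying the time-slice axiom. Let $M_1,M_2$ have
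diffeomorphic Cauchy surfaces and let $\omega_1\in S_{M_1}$ be a
Reeh-Schlieder state. For every cc-region $O_2\subset M_2$ there is a
$^*$-isomorphism $\map{\alpha}{\A_{M_2}}{\A_{M_1}}$ such that
$\omega_2:=\alpha^*(\omega_1)$ lies in $S_{M_2}$ and the following hold:
\begin{enumerate}
\item $\omega_2$ has the Reeh-Schlieder property for $O_2$;
\item if the Cauchy surfaces are non-compact, then for every bounded
cc-region $P_2\subset M_2$ the state $\omega_2$ has the Reeh-Schlieder
property for some bounded cc-region in $P_2^{\perp}$.
\end{enumerate}
\end{theorem}
\begin{proof*}
In section \ref{deformationsection} choose the origin of $t$ so that $O_2$
contains a point $(0,y_0)$. By (\ref{Qy}) we may take the $c_n$ so small
that $Q_{y_0}\subset O_2$. Let $\alpha$ be given by proposition
\ref{isomorphism}. Then $\omega_2\in S_{M_2}$ has the GNS-triple
$(\pi_{\omega_1}\circ\alpha,\Omega_{\omega_1},\mathcal{H}_{\omega_1})$,
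and $\pi_{\omega_1}(\alpha(\A_{Q_y}))\Omega_{\omega_1}$ contains the dense
subspace $\pi_{\omega_1}(\A_{U_y})\Omega_{\omega_1}$. So $\omega_2$ has
the Reeh-Schlieder property for every $Q_y$, and hence for $O_2$.

For the second item, (G3) provides a compact set $F\subset C$ with
\[
J(P_2)\cap([0,1]\times C)\subset[0,1]\times F.
\]
If $C$ is non-compact then $\inf u=0$, so there is a $y$ with
$\frac32u(y)<\min_Fu$. On $B_y$ we have $\frac12u(y)<u<\frac32u(y)$,
because $u$ is $\frac12$-Lipschitz. The lower bound shows that $B_y$ is
relatively compact, so $Q_y$ is bounded. The upper bound shows that
$B_y\cap F=\emptyset$. Thus the open set $Q_y$ is disjoint from $J(P_2)$
and hence from its closure, i.e.\ $Q_y\subset P_2^{\perp}$.
\end{proof*}

The same proof treats any locally finite family of cc-regions $O^j$ that
meet the surface $t=0$. Pick $(0,y_j)\in O^j$ and $r_j>0$ such that
$u(y_j)\le r_j$ forces $Q_{y_j}\subset O^j$. For each $n$ require
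$c_n\le r_j$ for the finitely many $j$ with $\rho_n(y_j)\not=0$. Then
$u(y_j)\le r_j$ for all $j$, so a single state $\omega_2$ has the
Reeh-Schlieder property for all the $O^j$.

For completeness we derive corollary 4.2 and theorem 4.3 of
\cite{Sanders}. Recall that $\mathbf{A}$ is \emph{causal} iff $\A_O$ and
$\A_Q$ commute for all cc-regions $O$ and $Q\subset O^{\perp}$.

\begin{corollary}\label{separating}
Suppose in theorem \ref{RSdeformation} that $\mathbf{A}$ is causal. If the
Cauchy surfaces are non-compact, then $\Omega_{\omega_2}$ is separating
for $\mathcal{R}^{\omega_2}_{P_2}$ for every bounded cc-region $P_2$. For
arbitrary Cauchy surfaces, if $O_2$ is bounded and
$O_2^{\perp}\not=\emptyset$, then $\alpha$ can be chosen so that
$\Omega_{\omega_2}$ is cyclic and separating for
$\mathcal{R}^{\omega_2}_{O_2}$.
\end{corollary}
\begin{proof*}
A vector which is cyclic for the commutant of an algebra is separating for
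that algebra, so the first claim follows from item 2 of the theorem. For
the second it suffices to find a surface of constant $t$ that meets both
$O_2$ and $O_2^{\perp}$. Indeed, if we take it as $t=0$ and make $u$
small, then each of these open sets contains some $Q_y$.

Let $t(O_2)=(a,b)$ and $(s_0,z)\in O_2^{\perp}$. The sets
$J^{\pm}(\overline{O_2})$ are closed by (G3), so they equal
$\overline{J^{\pm}(O_2)}$. The closed sets
$T^{\pm}:=\{s\ |\ (s,z)\in J^{\pm}(\overline{O_2})\}$ lie on opposite
sides of $s_0$ and are disjoint. If they covered $(a,b)$, one of them
would contain $[a,b]$. But $t\le b$ on $\overline{O_2}$, so $b\in T^-$
would imply $(b,z)\in\overline{O_2}$ and hence $b\in T^+$. Likewise
$a\notin T^+$. Thus $(s,z)\in O_2^{\perp}$ for some $s\in(a,b)$.
\end{proof*}

Two states $\omega,\omega'$ on $\A_M$ are \emph{locally quasi-equivalent}
iff for each bounded cc-region $V$ there is a $^*$-isomorphism
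$\mathcal{R}^{\omega'}_V\rightarrow\mathcal{R}^{\omega}_V$ sending
$\pi_{\omega'}(A)$ to $\pi_{\omega}(A)$ for all $A\in\A_V$. The operator
algebraic argument in the next proof is that of Sanders.

\begin{theorem}\label{RSfull}
Suppose in theorem \ref{RSdeformation} that $\mathbf{A}$ is causal, that
the Cauchy surfaces are non-compact and that $S_{M_2}$ is an entire local
quasi-equivalence class. Then $S_{M_2}$ contains a full Reeh-Schlieder
state.
\end{theorem}
\begin{proof*}
If $B\subset M_2$ is non-empty, open, connected and relatively compact,
then $I^+(B)\cap I^-(B)$ is the smallest cc-region containing $B$, and it
is bounded by (G3). Letting $B$ run through a countable base we obtain
bounded cc-regions $O^n$, $n\ge1$, such that every cc-region contains one
of them. Taking $B$ large we obtain bounded cc-regions
$V^n\supset O^1\cup O^n$.

Let $\sigma_n\in S_{M_2}$ be the state that theorem \ref{RSdeformation}
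provides for $O^n$. By corollary \ref{separating} the algebras
$\mathcal{R}^{\sigma_n}_{V^n}$ and $\mathcal{R}^{\sigma_1}_{V^n}$ have
cyclic and separating vectors. Every $^*$-isomorphism between two such von
Neumann algebras is unitarily implemented (\cite{Kadison+} theorem 7.2.9).
The unitary that implements the quasi-equivalence on $V^n$ maps
$\Omega_{\sigma_n}$ to a cyclic vector for $\mathcal{R}^{\sigma_1}_{O^n}$.

The cyclic vectors of a von Neumann algebra form a $G_{\delta}$ which is
empty or dense \cite{Dixmier+}. By Baire's theorem some unit vector
$\psi\in\mathcal{H}_{\sigma_1}$ is therefore cyclic for all
$\mathcal{R}^{\sigma_1}_{O^n}$. The state defined by $\psi$ has the
GNS-triple $(\pi_{\sigma_1},\psi,\mathcal{H}_{\sigma_1})$, so it is a full
Reeh-Schlieder state and it belongs to $S_{M_2}$.
\end{proof*}

\section{The free scalar field}\label{freefieldsection}

The application to the free field in \cite{Sanders} carries over, because
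our $\alpha$ still comes from a chain of Cauchy morphisms. The Weyl
algebras of the Klein-Gordon field of mass $m>0$ form a causal theory
\cite{Brunetti+}, which obeys the time-slice axiom if we admit all states.
Given $M_2$, let $M_1$ be the ultrastatic spacetime over a complete
Riemannian metric on $C$ and let $\omega_1$ be its ground state
\cite{Kay}. This is a quasi-free Hadamard state \cite{Strohmaier+} with
the full Reeh-Schlieder property \cite{Strohmaier}. Cauchy morphisms
preserve quasi-free Hadamard states in both directions \cite{Fulling+0}.
Hence the state $\omega_2$ of theorem \ref{RSdeformation} and corollary
\ref{separating} is quasi-free and Hadamard as well.

\section{Conclusions}\label{conclusions}

The geometry behind Sanders' theorem comes down to the fact that
$t-sv(x)$ increases along causal curves. For the profile $u$ this makes a
convex combination of the two metrics globally hyperbolic and supplies the
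four Cauchy morphisms. For the profiles $v_y$ it supplies the inclusions
of local algebras. These inclusions hold for all $y\in C$ at once, which
is why the assertion about non-compact Cauchy surfaces needs no second
construction.

We have only bounded the algebra $\alpha(\A_{O_2})$ from below, since
nothing more is needed for the Reeh-Schlieder property. The constructions
of \cite{Sanders,Fewster} also bound it from above, which matters for
other questions such as the split property. As in \cite{Sanders}, the full
Reeh-Schlieder states of theorem \ref{RSfull} come from a category
argument, and we make no claim that they are Hadamard.

\end{document}
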